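\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\cell{\operatorname{cell}}
\newcommand\cof{\operatorname{cof}}
\newcommand\id{\operatorname{id}}
\newcommand\tp{\operatorname{tp}}
\newcommand\Tp{\operatorname{Tp}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Pre{\operatorname{\bf Pre}}
\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\ca{\mathcal{A}}
\newcommand\cf{\mathcal{F}}
\newcommand\ch{\mathcal{H}}
\newcommand\ck{\mathcal{K}}
\newcommand\cs{\mathcal{S}}
\newcommand\cx{\mathcal{X}}


\begin{document}
\title{Forking is cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
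Cellular categories are known to give rise to stable independence relations. We prove a converse. The models of any stable or supersimple theory embed fully into a presheaf category, cellularly generated by a set, so that a square is non-forking exactly when it is cellular. We characterize the stable independence relations which come from left cancellable cellular categories, and show that they come from combinatorial ones. This covers all equational theories. Orthogonality in Hilbert spaces comes from no weak factorization system.
\end{abstract}

\maketitle

\section{Introduction}
Makkai and Rosick\'y \cite{MR} introduced cellular categories as a common setting for the cofibrations of homotopy theory and the deconstructible classes of homological algebra. A commutative square of cellular morphisms is called cellular if the morphism which it induces from the pushout is cellular too. Lieberman, Rosick\'y and Vasey \cite{LRV2} discovered that these squares behave like the non-forking squares of model theory. Under suitable hypotheses, they form a stable independence relation in the sense of \cite{LRV1} precisely when the cellular morphisms are generated by a set. Cox, Kamsma and Rosick\'y \cite{CKR} have recently repaired the proof and extended the theorem to classes which are not closed under retracts. All these results start from a cellular category, so they leave open how much of stability theory is explained by pushouts. The models of a stable theory do not come with an ambient cocomplete category, and their independent amalgams need not be free in any evident sense.

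We show that forking in every stable first-order theory is nevertheless given by cellular squares, for a cellular structure generated by a set (\ref{main} and \ref{theories}). The result holds for any independence relation on an abstract elementary class in which dependence is detected by ordinal ranks. Hence it applies to supersimple and to o-minimal theories as well. The proof has two parts. A Hill lemma for independence relations turns every independent square into a relative cell complex. In the other direction, a forking square gives a rank function two separate local minima, and we show that attaching cells cannot remove the second one.

For a weak factorization system, one needs closure under retracts, and this turns out to be a real restriction. We prove that a stable independence relation comes from a left cancellable class, as in Barr's effective unions \cite{B}, if and only if it obeys one simple law. In that case it also comes from a combinatorial structure on preordered sets (\ref{char}). The law holds in all equational theories, including algebraically, differentially and separably closed fields. On the other hand, the cellular squares of any retract closed class satisfy an implication in five variables which fails for Hilbert spaces (\ref{law} and \ref{hilbert}).

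Our terminology is that of \cite{MR}. The Hill lemma is modelled on those in \cite{S} and \cite{MRV}. For first-order stable theories, related decompositions are Shelah's independent systems \cite{Sh} and the representations of Cohen and Shelah \cite{CS}, which are chosen separately for each model. Independence relations lifted along a given functor are studied in \cite{KR}. Section 4 combines an abstract form of Srour's specialization of types (see \cite{PS} and \cite{JK}) with the interpolation idea behind the Freese--Nation property (see \cite{FKS}).

\section{Independence relations}
Following \cite{MR}, a \textit{cellular category} is a cocomplete category with a class of \textit{cellular} morphisms which contains the isomorphisms and is closed under pushouts and transfinite composites. The least such class containing $\cx$ is denoted by $\cell(\cx)$. Its members are the transfinite composites of pushouts of members of $\cx$, and their retracts form the class $\cof(\cx)$. A locally presentable category equipped with $\cof(\cx)$, for a set $\cx$, is \textit{combinatorial}. A commutative square
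$$
\xymatrix@=2.5pc{
B \ar[r] & D \\
A \ar[u] \ar[r] & C \ar[u]
}
$$
will be written as $(A;B,C;D)$. A square of cellular morphisms is \textit{cellular} if its \textit{comparison morphism} $B\amalg_AC\to D$ is cellular.

\begin{defi}\label{represent}
Let $\ca$ be a category in which some commutative squares are called independent. A functor $F$ from $\ca$ to a cellular category \textit{represents} independence if it sends all morphisms to cellular morphisms, and a commutative square in $\ca$ is independent if and only if its image is cellular.
\end{defi}

Until the end of Section 4, $\ca$ is an abstract elementary class, with empty structures allowed. We write $B\leq D$ for its strong substructure relation and call $B$ a \textit{submodel} of $D$. Morphisms are isomorphisms onto submodels. We use the usual axioms without comment. Thus $B\subseteq C$ and $B,C\leq D$ imply $B\leq C$, directed unions of submodels are submodels, and any $Z\subseteq D$ lies in a submodel of size at most $|Z|+\operatorname{LS}(\ca)$.

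\begin{defi}\label{indep}
An \textit{independence relation} on $\ca$ assigns to each $D$ a binary relation $\perp$ on its submodels, such that $B\perp C$ implies $B\cap C\leq D$ and the following hold.
\begin{enumerate}
\item[(I1)] For any morphism $f:D\to D'$, we have $B\perp C$ if and only if $fB\perp fC$.
\item[(I2)] The relation is symmetric, and $B\perp C$ whenever $B\leq C$.
\item[(I3)] If $B\perp C$, $B'\leq B$ and $B'\perp B\cap C$, then $B'\perp C$.
\item[(I4)] If $(B_i)$ and $(C_i)$ are increasing families indexed by a directed set and $B_i\perp C_i$ for all $i$, then $\bigcup B_i\perp\bigcup C_i$.
\item[(I5)] There is a cardinal $\lambda\geq\operatorname{LS}(\ca)$ such that, whenever $E\leq D$, any subset of $D$ of size at most $\lambda$ lies in a submodel $N$ of size at most $\lambda$ with $N\perp E$.
\end{enumerate}
A square $(A;B,C;D)$ is \textit{independent} if the images in $D$ satisfy $B\perp C$ and $B\cap C=A$. We then call $B\to D\leftarrow C$ an \textit{independent amalgam} of $B\leftarrow A\to C$.

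Cospans $B\to D\leftarrow C$ and $B\to D'\leftarrow C$ are \textit{equivalent} if they become equal after composing with some morphisms $D\to D''\leftarrow D'$. The relation is \textit{stable} if every span has an independent amalgam, unique up to equivalence.
\end{defi}

These are the familiar axioms (cf.\ \cite{LRV1}), with disjointness and continuity included. We fix an independence relation and a cardinal $\lambda$ as in (I5), and call models of size at most $\lambda$ \textit{small}. Axiom (I3) says that independent squares compose. Together with (I2), it gives monotonicity:
\begin{enumerate}
\item[(M)] If $B\perp C$ and $B\cap C\subseteq B'\leq B$, then $B'\perp C$.
\end{enumerate}

\begin{defi}\label{rank}
A \textit{rank} on $D$ is a function $R$ from the small submodels of $D$ to the ordinals such that
\begin{enumerate}
\item[(R1)] $S\leq S'$ implies $R(S)\geq R(S')$;
\item[(R2)] if $S_1,S_2\leq S$, $S_1\perp S_2$ and $R(S_1)=R(S)$, then $R(S_1\cap S_2)=R(S_2)$.
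\end{enumerate}
For an arbitrary $M\leq D$, let $R(M)$ be the least rank of a small submodel of $M$. The independence relation is \textit{ranked} if, for each square of inclusions $(A;B,C;D)$ which is not independent, there is a rank on $D$ with
$$
R(B)=R(D)\quad\text{and}\quad R(C)<R(A).
$$
\end{defi}

\begin{exam}\label{examples}
Let $\Mod(T)$ consist of the models of a complete first-order theory $T$ and the elementary embeddings. If $T$ is simple, non-forking is an independence relation on $\Mod(T)$ with $\lambda=|T|$ (see \cite{KP}). It is stable when $T$ is stable.

(1) Let $T$ be stable. Fix a finite tuple $b$ in $D$ and a formula $\varphi(x,y)$. Let $R(S)$ be the local rank $R(\tp_\varphi(b/S),\varphi,\aleph_0)$. It is finite, satisfies (R1), and is attained on a finite part of the type. For $S\leq S'$, the type $\tp(b/S')$ does not fork over $S$ if and only if $R(S)=R(S')$ for every $\varphi$ (see \cite{Sh}, Chapter III, or \cite{P}, Chapter 1).

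We verify (R2). Let $b'$ realize the non-forking extension of $\tp(b/S_1)$ to $S$. A $\varphi$-type over the model $S_1$ has only one extension to $S$ of the same rank. So $b$ and $b'$ have the same $\varphi$-type over $S$. Since $S_1\perp S_2$, transitivity shows that $\tp(b'/S_2)$ does not fork over $S_1\cap S_2$. Thus $R(S_2)=R(S_1\cap S_2)$.

If $(A;B,C;D)$ is not independent, then $R(C)<R(A)$ for some $b$ in $B$ and some $\varphi$. As $b$ lies in $B$, we also have $R(B)=R(D)$. Hence non-forking is ranked.

(2) If $T$ is supersimple, the functions $R(S)=\operatorname{SU}(b/S)$ show that non-forking is ranked. Here $R(S_1)=R(S)$ means that $\tp(b/S)$ does not fork over $S_1$, so (R2) is transitivity. In the same way, $R(S)=\dim(b/S)$ shows that algebraic independence is a ranked independence relation whenever algebraic closure in $T$ has the exchange property. This includes all o-minimal theories.
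\end{exam}

The next result is our Hill lemma. It uses neither ranks nor stability.

\begin{lemma}\label{hill}
Let $E_1,\dots,E_n\leq D$. There is a set $\ch$ of small submodels of $D$, closed under binary intersections, such that
\begin{enumerate}
\item every subset of $D$ of size at most $\lambda$ lies in a member of $\ch$;
\item $N\perp N'$ and $N\perp E_i$ for all $N,N'\in\ch$ and all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \textit{operator} on $D$ assigns to each finite $u\subseteq D$ a set $c(u)\subseteq D$ of size at most $\lambda$. A set $N$ is \textit{closed} if $c(u)\subseteq N$ for all finite $u\subseteq N$. Intersections of closed sets are closed, and any set of size at most $\lambda$ lies in a closed set of size at most $\lambda$. Finitely many operators can be merged by taking unions. So it suffices to prove the following two claims, and to let $\ch$ consist of the small closed sets of the merged operator.

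\textit{Claim 1. For $E\leq D$, there is an operator whose closed sets are submodels independent from $E$.}

Using (I5) and recursion on $|u|$, choose a small submodel $c(u)\perp E$ containing $u$ and all $c(v)$ with $v\subsetneq u$. A closed set $N$ is the directed union of the $c(u)$ with $u\subseteq N$. Thus $N\leq D$, and $N\perp E$ by (I4).

\textit{Claim 2. There is an operator whose closed sets are pairwise independent submodels.}

We use induction on $\mu=|D|$. If $\mu\leq\lambda$, put $c(u)=D$. Otherwise, take a smooth chain of submodels $(D_j)_{j\leq\mu}$ with $D_\mu=D$ and $|D_j|<\mu$ for $j<\mu$. Let $c_0$ be an operator on $D_0$ as in Claim 2. Let $c_{j+1}$ be an operator on $D_{j+1}$ which satisfies Claim 2, and also Claim 1 for $E=D_j$. Define $c(u)$ as the union of $c_0(u\cap D_0)$ and of all the sets $c_{j+1}(v)$ where $u$ meets $D_{j+1}\setminus D_j$ and $v\subseteq u\cap D_{j+1}$.

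Let $N$ and $N'$ be closed, and put $N_j=N\cap D_j$ and $N'_j=N'\cap D_j$. Then $N_0$ is $c_0$-closed. For each $j$, either $N_{j+1}=N_j$ or $N_{j+1}$ is $c_{j+1}$-closed. The same holds for $N'$.

We show by induction on $j\leq\mu$ that $N_j$ and $N'_j$ are independent submodels. This holds for $j=0$, and limit steps follow from (I4). Suppose it holds for $j$. Under either alternative, $N_{j+1}$ is a submodel independent from $D_j$, and so is $N'_{j+1}$. If both are $c_{j+1}$-closed, they are independent. Otherwise we may assume that $N_{j+1}=N_j$. We have
$$
D_j\perp N'_{j+1},\qquad N_j\leq D_j,\qquad N_j\perp N'_j=D_j\cap N'_{j+1},
$$
and (I3) gives $N_j\perp N'_{j+1}$.
\end{proof}

\section{Cellular representations}
Let $\cs$ be a small full subcategory of $\ca$ consisting of representatives of the small models. Since $\cs$ is dense, the restricted Yoneda functor
$$
Y:\ca\to\Set^{\cs^{\mathrm{op}}},\qquad YD=\ca(-,D),
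$$
is a full embedding (see \cite{AR} 1.26). Taking images identifies subpresheaves of $YD$ with downward closed sets of small submodels of $D$. For $M\leq D$, the subpresheaf $YM$ becomes the set of small submodels of $M$.

Let $\cx$ be the set of all inclusions
$$
\bigcup_{S\in\cf}YS\longrightarrow YN,
$$
where $N\in\cs$ and $\cf$ is a set of pairwise independent submodels of $N$. In this section, the presheaf category carries the cellular structure $\cell(\cx)$. All its cellular morphisms are monomorphisms.

\begin{lemma}\label{shelling}
An inclusion $X\subseteq YD$ is cellular if and only if there is a smooth chain $(X_\alpha)_{\alpha\leq\delta}$ of subpresheaves from $X$ to $YD$ such that, for each $\alpha<\delta$,
$$
X_{\alpha+1}=X_\alpha\cup YN_\alpha\quad\text{and}\quad X_\alpha\cap YN_\alpha=\bigcup_{S\in\cf_\alpha}YS
$$
for a small $N_\alpha\leq D$ and a set $\cf_\alpha$ of pairwise independent submodels of $N_\alpha$.
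\end{lemma}
\begin{proof}
The union of two subpresheaves is their pushout over the intersection, so the condition is sufficient. Conversely, express the inclusion as a transfinite composite of pushouts of members of $\cx$. Its stages $X_\alpha$ are subpresheaves of $YD$. By the Yoneda lemma, the morphism $YN\to YD$ belonging to a cell comes from an embedding of $N$. Let $N_\alpha$ be its image. The two equations hold because a pushout of presheaves along a monomorphism is also a pullback.
\end{proof}

\begin{lemma}\label{forward}
The functor $Y$ sends morphisms to cellular morphisms and independent squares to cellular squares.
\end{lemma}
\begin{proof}
Let $(A;B,C;D)$ be an independent square of inclusions. We show that its comparison morphism is cellular. The case $A=B=C$ then gives the first assertion.

Since $B\cap C=A$, the comparison morphism is the inclusion of $YB\cup YC$ in $YD$. Apply \ref{hill} to $A,B,C\leq D$, enumerate $\ch$ as $(N_\alpha)_{\alpha<\delta}$ in any order, and put
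$$
X_\alpha=YB\cup YC\cup\bigcup_{\beta<\alpha}YN_\beta.
$$
Then $X_\delta=YD$. Writing $N=N_\alpha$, the equations of \ref{shelling} hold with
$$
\cf_\alpha=\{N\cap B,\ N\cap C\}\cup\{N\cap N_\beta\mid\beta<\alpha\}.
$$
It remains to see that this set is pairwise independent. The models $N\cap N_\beta$ belong to $\ch$. So they are independent from each other and from $B$ and $C$. By (M), they are independent from $N\cap B$ and $N\cap C$. Finally, $N\perp A$ gives $N\cap B\perp A$ by (M). Then $N\cap B\perp C$ by (I3), and $N\cap B\perp N\cap C$ by (M).
\end{proof}

The converse is the main point. In an arbitrary cell decomposition, independence is known only within the boundary of each single cell. Nothing is assumed about the position of different cells relative to each other.

\begin{theo}\label{main}
Every ranked independence relation on an abstract elementary class is represented by the full embedding $Y$ into the presheaf category cellularly generated by the set $\cx$.
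\end{theo}
\begin{proof}
In view of \ref{forward}, we have to exclude a square of inclusions $(A;B,C;D)$ which is not independent but has a cellular image. Suppose that there is one. Its comparison morphism is a monomorphism. Hence $YB\cap YC=YA$, and there is a chain as in \ref{shelling} with $X_0=YB\cup YC$ and $X_\delta=YD$.

Choose a rank on $D$ with $R(B)=R(D)$ and $R(C)<R(A)$. Fix a small $B_0\leq B$ with $R(B_0)=R(D)$. A \textit{trap} in a subpresheaf $X\subseteq YD$ is a non-empty set $\Gamma\subseteq X$ such that $B_0\notin\Gamma$, the rank is constant on $\Gamma$, and
\begin{enumerate}
\item[(a)] if $S\in\Gamma$ and $S\leq S'\in X$, then $S'\in\Gamma$;
\item[(b)] if $S\in\Gamma$, $S'\leq S$ and $R(S')=R(S)$, then $S'\in\Gamma$.
\end{enumerate}
The common rank of its members is the \textit{level} of $\Gamma$.

There is no trap in $YD$. Indeed, given $S\in\Gamma$, take a small $S'$ containing $S$ and $B_0$. Then $S'\in\Gamma$ by (a). Since $B_0$ has the least possible rank, $R(S')=R(B_0)$, and (b) gives $B_0\in\Gamma$. We will reach a contradiction by constructing a trap $\Gamma_\alpha$ in every $X_\alpha$. The construction ensures that, for $\alpha<\beta$, either $\Gamma_\alpha\subseteq\Gamma_\beta$ or $\Gamma_\beta$ has a smaller level than $\Gamma_\alpha$.

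We start with
$$
\Gamma_0=\{S\in YC\mid R(S)=R(C)\}.
$$
No member of $\Gamma_0$ lies in $YB$, because it would then lie in $YA$ and have rank at least $R(A)$. In particular, $B_0\notin\Gamma_0$. If $S\in\Gamma_0$ and $S\leq S'\in X_0$, then $S'\notin YB$. So $S'\in YC$, and $R(S')=R(C)$ by (R1). This proves (a), and (b) is clear.

At a limit ordinal $\beta$, the levels of the earlier traps form a non-increasing sequence of ordinals. They are therefore constant on a final segment of $\beta$, and the traps increase along this segment. Their union is a trap in $X_\beta$, which we take as $\Gamma_\beta$.

For the successor step, write $\Gamma=\Gamma_\alpha$, $N=N_\alpha$ and $\cf=\cf_\alpha$, and let $k$ be the level of $\Gamma$. If no member of $\Gamma$ is contained in $N$, then $\Gamma$ is still a trap in $X_{\alpha+1}$, and we keep it. Otherwise some member of $\Gamma$ lies in $X_\alpha\cap YN$, so it is contained in some $S_2\in\cf$. By (a), $S_2\in\Gamma$. In particular, $R(N)\leq k$. Put
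$$
\Lambda=\{S\leq N\mid R(S)=R(N)\}.
$$
We claim that
\begin{equation}\tag{$*$}
\Lambda\cap X_\alpha\subseteq\Gamma.
\end{equation}
Any $S\in\Lambda\cap X_\alpha$ is contained in some $S_1\in\cf$, and $R(S)=R(S_1)=R(N)$ by (R1). Since $S_1\perp S_2$, (R2) gives $R(S_1\cap S_2)=R(S_2)$. Now (b) gives $S_1\cap S_2\in\Gamma$, then (a) gives $S_1\in\Gamma$, and finally (b) gives $S\in\Gamma$. This proves $(*)$.

Suppose that $R(N)<k$. By $(*)$, $\Lambda$ is disjoint from $X_\alpha$, so $B_0\notin\Lambda$. If $S\in\Lambda$ and $S\leq S'\in X_{\alpha+1}$, then $S'\notin X_\alpha$. Thus $S'\leq N$ and $S'\in\Lambda$. Condition (b) is clear. Hence $\Gamma_{\alpha+1}=\Lambda$ is a trap of a smaller level.

Suppose that $R(N)=k$, and put $\Gamma_{\alpha+1}=\Gamma\cup\Lambda$. This set satisfies (b). By $(*)$, it meets $X_\alpha$ exactly in $\Gamma$, so it omits $B_0$. To check (a), let $S\in\Gamma_{\alpha+1}$ and $S\leq S'\in X_{\alpha+1}$. If $S'\in X_\alpha$, then $S\in\Gamma$ and so $S'\in\Gamma$. If not, then $S\leq S'\leq N$ and $S'\in\Lambda$ by (R1). This completes the construction.
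\end{proof}

By \ref{examples}, we get the following.

\begin{coro}\label{theories}
Let $T$ be stable or supersimple. Then $\Mod(T)$ embeds fully into a presheaf category, cellularly generated by a set of monomorphisms, so that elementary embeddings are cellular and a square is non-forking if and only if it is cellular. The same holds for algebraic independence in any theory with the exchange property.
\end{coro}

\begin{rem}\label{fields}
One cannot ask for an equivalence, or even for a cofinal embedding. Let $F$ represent independence of algebraically closed fields of characteristic $0$ in a cellular category whose cellular morphisms are monomorphisms. Assume that $F$ is faithful and that every cellular morphism $FD\to FD'$ has the form $Ff$.

Take $b,c$ algebraically independent over $A$. Let $B$, $C$ and $D$ be the algebraic closures of $A(b)$, $A(c)$ and $A(b,c)$. Put $P=FB\amalg_{FA}FC$ and $Q=FD\amalg_PFD$, with coprojections $i_1,i_2$. These are cellular, but $Q$ has no cellular morphism to any $FD'$. Such a morphism would give two embeddings $D\to D'$ agreeing on $B$ and $C$. They have the same image, so $i_2=i_1F\tau$ for an automorphism $\tau$. For any automorphism $\sigma$ of $D$ over the compositum $BC$, composing with $(\id,F\sigma):Q\to FD$ gives $\sigma=\tau$. This is impossible because $\sqrt{b+c}\notin BC$.
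\end{rem}

\section{Combinatorial representations}
In this section, the independence relation is stable. No ranks are assumed. A cellular category is \textit{left cancellable} if $f$ is cellular whenever some composite $gf$ is. The standard sources of stable independence are of this kind: monomorphisms in a Grothendieck topos or a Grothendieck abelian category, and pure monomorphisms of modules.

\begin{defi}\label{resampling}
The relation is \textit{closed under resampling} if the following holds. Let $(A;B,C;D)$ be an independent square of inclusions and let $A\leq E\leq D$. Let $u,v:D\to D^*$ be an independent amalgam of $D\leftarrow E\to D$. Then the square $(A;uB,vC;D^*)$ is independent.
\end{defi}

In other words, $B$ and $C$ remain independent over $A$ when they are replaced by copies which are independent over $E$. Taking such copies is a device familiar from information theory \cite{ZY}.

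\begin{exam}\label{equational}
A formula $\varphi(x,y)$ is an \textit{equation} if the finite intersections of its instances satisfy the descending chain condition. A theory is \textit{equational} if every formula $\psi(x,y)$ is equivalent to a Boolean combination of equations. Such theories are stable. They include all theories of modules and those of algebraically closed, separably closed and (in characteristic $0$) differentially closed fields (see \cite{PS} and \cite{MZ}).

We recall a standard property of an equation $\varphi$. Suppose that $b$ and $b^*$ have the same type over a model $E$, and that $b^*$ is independent from $c$ over $E$. Then $\varphi(b^*,c)$ implies $\varphi(b,c)$. Indeed, let $Z$ be the intersection of the sets $\varphi(x,c')$ over all conjugates $c'$ of $c$ over $E$. Finitely many conjugates suffice, so $Z$ is definable over $E$. We can choose them independent from $b^*$ over $E$. By stationarity, $b^*\in Z$, and hence $b\in Z$.

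It follows that non-forking in an equational theory is closed under resampling. In \ref{resampling}, treat $v$ as an inclusion, take tuples $b$ in $B$ and $c$ in $C$, and put $b^*=u(b)$. The property over $E$ shows that $\varphi(b^*,c)$ implies $\varphi(b,c)$. The property over $A$, with $b$ and $b^*$ exchanged, gives the converse. Thus $(uB,C)$ has the same type as $(B,C)$, and so $uB$ is independent from $C$ over $A$.
\end{exam}

We will build the representation from Galois types. Let $\Tp(M)$ be the set of equivalence classes $[M\to D\leftarrow U]$ of cospans with $U\in\cs$. For $M\leq M'$, composition gives the \textit{restriction} $r_M:\Tp(M')\to\Tp(M)$. The \textit{extension} of $[M\to D\leftarrow U]$ to $M'$ is $[M'\to D'\leftarrow U]$, where $D'$ is an independent amalgam of $D$ and $M'$ over $M$. It does not depend on $D'$ by stability. By (M), it does not change when $D$ is enlarged, so it is well defined.

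Extensions compose by (I3), and restricting an extension gives back the original type. We may therefore regard $\Tp(M)$ as a subset of $\Tp(M')$, with $r_M$ as a retraction onto it.

\begin{lemma}\label{types}
\begin{enumerate}
\item Every $p\in\Tp(M)$ belongs to $\Tp(S)$ for some small $S\leq M$.
\item A square of inclusions $(A;B,C;D)$ is independent if and only if $r_Cp=r_Ap$ in $\Tp(D)$ for all $p\in\Tp(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p=[M\leq D\leftarrow U]$. By (I5), the image of $U$ lies in a small $N\perp M$. Then $p$ is the extension of $[N\cap M\to N\leftarrow U]$.

(2) Let the square be independent and $p=[B\to B'\leftarrow U]$. Take an independent amalgam $D'$ of $B'$ and $D$ over $B$. By (I3), the square $(A;B',C;D')$ is independent. Hence $r_Cp=[C\to D'\leftarrow U]$ is the extension of $r_Ap$.

Conversely, let $N\leq B$ be small with $N\perp A$. We identify $N$ with an object of $\cs$ and put $p=[B\to B\leftarrow N]$. Then $r_Cp=[C\to D\leftarrow N]$, while $r_Ap$ is the extension of $[N\cap A\to N\leftarrow N]$. Their equality says that $C\to D\leftarrow N$ is equivalent to an independent amalgam over $N\cap A$. By (I1), $N\perp C$ and $N\cap C=N\cap A$. By (I5), $B$ is the directed union of such $N$, and (I4) finishes the proof.
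\end{proof}

Let $\Pre$ be the locally finitely presentable category of preordered sets. An \textit{embedding} is an injective map which preserves and reflects the preorder. Embeddings make $\Pre$ a left cancellable, retract closed cellular category. To see closure under pushouts, push out an embedding $X\to X'$ along $X\to Z$. A chain of inequalities between two points of $Z$ can enter and leave $X'$ only at points of $X$, and the inequality between these already holds in $X$.

The same argument describes the cellular squares. A square of embeddings $(X_0;X_1,X_2;X_3)$ is cellular if and only if $X_1\cap X_2=X_0$ in $X_3$ and \textit{interpolation} holds: whenever $x\leq y$, with one of them in $X_1$ and the other in $X_2$, there is $z\in X_0$ with $x\leq z\leq y$.

For a cardinal $\mu$, let $\Pre_\mu$ be the combinatorial structure on $\Pre$ cofibrantly generated by the embeddings between preordered sets of size at most $\mu$. Its cofibrations are embeddings.

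\begin{theo}\label{char}
The following are equivalent for a stable independence relation on an abstract elementary class $\ca$.
\begin{enumerate}
\item It is represented in some left cancellable cellular category.
\item It is closed under resampling.
\item There are a cardinal $\mu$ and a functor $F:\ca\to\Pre$ which represents it both with respect to embeddings and in the combinatorial category $\Pre_\mu$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (3) implies (1). Assume that $F$ is a representation as in (1), and consider the situation of \ref{resampling}. Put
$$
P=FB\amalg_{FA}FC\quad\text{and}\quad Q=FD\amalg_{FE}FD.
$$
Let $j:P\to Q$ send $FB$ to the first copy of $FD$ and $FC$ to the second. Let $\nabla:Q\to FD$ be the codiagonal and $m:Q\to FD^*$ the comparison morphism. Both $m$ and $\nabla j$ are cellular. In the pushout
$$
\xymatrix@=2.5pc{
FD \ar[r]^{m'} & X \\
Q \ar[u]^{\nabla} \ar[r]_{m} & FD^* \ar[u]_{\nabla'}
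}
$$
$m'$ is cellular, and therefore so is $m'\nabla j=\nabla'mj$. By left cancellation, $mj$ is cellular. It is the comparison morphism of $(A;uB,vC;D^*)$, which proves (2).

It remains to derive (3) from (2). Let $S\leq M$ be small and $p,q\in\Tp(M)$. Write $q\lhd_Sp$ if there are $D\geq M$, a submodel $E$ with $S\leq E\leq D$, and $t\in\Tp(D)$ such that
$$
p=r_Mt\quad\text{and}\quad q=r_Mr_Et.
$$
Let $\preceq_S$ be the transitive closure of this reflexive relation. It has the following properties.
\begin{enumerate}
\item[(i)] If $S\leq E\leq M$, then $r_Ep\preceq_Sp$.
\item[(ii)] Restrictions and extensions between models containing $S$ preserve $\preceq_S$.
\item[(iii)] If $p\in\Tp(S)$ and $q\preceq_Sp$ in $\Tp(M)$, then $q=p$.
\end{enumerate}
Property (i) and the case of restrictions in (ii) are immediate. For the extension to $M'\geq M$, take witnesses $D,E,t$ of $q\lhd_Sp$, and amalgamate $D$ and $M'$ independently over $M$. By \ref{types}(2), $r_{M'}t=p$ and $r_{M'}r_Et=q$ in the amalgam. This proves (ii).

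For (iii), it is enough to treat $q\lhd_Sp$, with witnesses $D,E,t$. If $t=[D\leq D_1\leftarrow U]$, then $D_1$, $E$ and $[D_1\to D_1\leftarrow U]$ are witnesses too. So we may assume that $t$ is given by $\id_D$ and a morphism $g:U\to D$, and we may enlarge $D$ freely. Now $p=[M\to D\leftarrow U]$ is the extension of some $[S\to B\leftarrow U]$. After enlarging $D$, we may thus assume that $B\leq D$, that $U\to B$ is given by $g$, and that $(S;B,M;D)$ is independent. Let $u,v:D\to D^*$ be an independent amalgam over $E$. By the definition of extension,
$$
q=[M\xrightarrow{\ v\ }D^*\xleftarrow{\ ug\ }U].
$$
By (2), the square $(S;uB,vM;D^*)$ is independent. So $q$ is also the extension of $[S\to B\leftarrow U]$, and $q=p$.

Define $FM$ as the coproduct of the preordered sets $(\Tp(M),\preceq_S)$ over all small $S\leq M$. We write its elements as pairs $(S,p)$. Extension makes $F$ a functor. By (ii), it sends morphisms to embeddings.

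Let $(A;B,C;D)$ be an independent square of inclusions. If $(S,p)$ lies in both $FB$ and $FC$, then $S\leq A$ and $p=r_Cp=r_Ap$. Hence $FB\cap FC=FA$. Suppose that $(S,q)\in FC$, $(S,p)\in FB$ and $q\preceq_Sp$. Again $S\leq A$, and (ii), \ref{types}(2) and (i) give
$$
q=r_Cq\preceq_Sr_Cp=r_Ap\preceq_Sp.
$$
By symmetry, interpolation holds. So the image of the square is cellular with respect to embeddings.

We show that it is even cellular in $\Pre_\mu$, where $\mu$ bounds $|FN|$ for all small $N$. Apply \ref{hill} to $B,C\leq D$ and enumerate $\ch$ as $(N_\alpha)_{\alpha<\delta}$. Give
$$
X_\alpha=FB\cup FC\cup\bigcup_{\beta<\alpha}FN_\beta
$$
the preorder induced from $FD$. Then $X_0=FB\amalg_{FA}FC$ by the preceding paragraph, and $X_\delta=FD$ by \ref{types}(1). The model $N_\alpha$ is independent from $B$, $C$ and every $N_\beta$. Therefore the square
$$
(X_\alpha\cap FN_\alpha;\ X_\alpha,\ FN_\alpha;\ X_{\alpha+1})
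$$
has interpolation. Its comparison morphism is a surjective embedding, so the square is a pushout. Thus $X_0\to FD$ is a transfinite composite of pushouts of generators of $\Pre_\mu$. Taking $A=B=C$, we also see that $F$ sends morphisms to cofibrations.

Finally, suppose that the image of a square of inclusions $(A;B,C;D)$ is cellular in either sense. Then it has interpolation. Let $p\in\Tp(B)$, and choose a small $S\leq A$ with $r_Ap\in\Tp(S)$. By (i), $r_Cp\preceq_Sp$. So there is $a\in\Tp(A)$ with $r_Cp\preceq_Sa\preceq_Sp$. Restricting the second inequality to $A$ gives $a\preceq_Sr_Ap$. Hence $r_Cp\preceq_Sr_Ap$, and (iii) yields $r_Cp=r_Ap$. By \ref{types}(2), the square is independent.
\end{proof}

The limit theorem of \cite{MR} turns this representation into a full embedding.

\begin{coro}\label{combinatorial}
If a stable independence relation is closed under resampling, then the full embedding $Y$ represents it for some combinatorial structure on $\Set^{\cs^{\mathrm{op}}}$. In particular, forking in any equational theory is given by the cellular squares of a cofibrantly generated weak factorization system.
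\end{coro}
\begin{proof}
Let $F$ be the functor constructed above, and let $\hat F:\Set^{\cs^{\mathrm{op}}}\to\Pre$ be the colimit preserving extension of its restriction to $\cs$. The objects $YD$ and $FD$ are the directed unions of the $YS$ and of the $FS$, for small $S\leq D$. So $\hat FY\cong F$. By \cite{MR} 3.8, the preimage of a combinatorial structure under a colimit preserving functor between locally presentable categories is combinatorial. Take the preimage of $\Pre_\mu$ under $\hat F$. Since $\hat F$ preserves pushouts, $Y$ is a representation. The last assertion follows from \ref{equational}.
\end{proof}

\section{An obstruction to combinatorial representations}
Closure under retracts imposes a law on cellular squares which does not follow from stability. Let $I=\{b,b',x,c',c\}$. We write subsets of $I$ as words.

\begin{lemma}\label{law}
Let $G$ be a functor from the poset of subsets of $I$ to a retract closed cellular category, sending all inclusions to cellular morphisms. Write $J\perp J'$ if the square $(G(J\cap J');GJ,GJ';GI)$ is cellular. If
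$$
b'\perp c',\qquad bb'\perp b'x,\qquad cc'\perp c'x,\qquad bx\perp xc,
$$
then $b\perp c$.
\end{lemma}
\begin{proof}
We work in the category of objects over $GI$. Suppose that $J\perp J'$, and that two morphisms $GJ\to X$ and $GJ'\to X$ agree on $G(J\cap J')$. Pushing out the comparison morphism gives a cellular morphism $X\to X'$ and a morphism $GI\to X'$ extending both. The case $J=J'$ is always allowed.

Start with $P=G(b)\amalg_{G\emptyset}G(c)$ and perform this step six times. We obtain a cellular morphism $P\to X$ and morphisms $h_1,\dots,h_6:GI\to X$ over $GI$, as follows:
\begin{enumerate}
\item $h_1$ extends the coprojection of $G(b)$;
\item $h_2$ extends the coprojection of $G(c)$;
\item $h_3$ agrees with $h_1$ on $b'$ and with $h_2$ on $c'$;
\item $h_4$ agrees with $h_1$ on $bb'$ and with $h_3$ on $b'x$;
\item $h_5$ agrees with $h_2$ on $cc'$ and with $h_3$ on $c'x$;
\item $h_6$ agrees with $h_4$ on $bx$ and with $h_5$ on $xc$.
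\end{enumerate}
In each step, the prescribed morphisms agree on the intersection. In the last one, this is because $h_4$ and $h_5$ both agree with $h_3$ on $x$.

Now $h_6$ is a section of $X\to GI$, and it extends both coprojections. So the comparison morphism $P\to GI$ is a retract of $P\to X$, and it is cellular.
\end{proof}

\begin{exam}\label{hilbert}
Consider Hilbert spaces and linear isometries. Call a square $(A;B,C;D)$ independent if $B\ominus A$ is orthogonal to $C\ominus A$. This is a stable independence relation in the sense of \cite{LRV1}. We show that \textit{no functor represents it in a retract closed cellular category}, whether or not that category is generated by a set. (Hilbert spaces are listed among the combinatorial examples in \cite{LRV2} 3.2(2). Thus their orthogonality cannot be obtained in that way.)

Let $t=1/4$. Take unit vectors $b,b',x,c',c$ with
$$
\langle b,b'\rangle=\langle b',x\rangle=\langle x,c'\rangle=\langle c',c\rangle=t,\qquad
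\langle b,x\rangle=\langle x,c\rangle=t^2,\qquad\langle b,c\rangle=t^4,
$$
and with the remaining three pairs orthogonal. This Gram matrix is strictly diagonally dominant, so such vectors exist and are linearly independent. We have
$$
\langle b',c'\rangle=\langle b-tb',x-tb'\rangle=\langle c-tc',x-tc'\rangle=\langle b-t^2x,c-t^2x\rangle=0.
$$
If $F$ were a representation, the functor $GJ=F(\operatorname{span}J)$ would satisfy the hypotheses of \ref{law}. The conclusion would make $b$ orthogonal to $c$, which it is not.
\end{exam}

\begin{rem}\label{final}
(1) The same vectors show that the cellular structure in \ref{main} cannot in general be chosen closed under retracts. Regard the subsets of $I$ as an abstract elementary class, naming each element by a unary predicate. Put $J\perp J'$ if the orthogonal projections onto the spans satisfy $\pi_J\pi_{J'}=\pi_{J\cap J'}$. This is an independence relation. If $(A;B,C;D)$ is not independent, choose $w$ in the span of $B$ with $\pi_Cw\neq\pi_Aw$. The function $J\mapsto\|w-\pi_Jw\|$ has finitely many values, and numbering them in increasing order gives a rank as required in \ref{rank}. So the relation is ranked, but it violates \ref{law}.

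(2) Two questions remain open. The first is whether forking in every stable first-order theory has a combinatorial representation. The law in \ref{law} is necessary for this, and closure under resampling is sufficient. The second is whether ranks can be removed from \ref{main}. This would extend \ref{theories} to all simple theories.
\end{rem}

\end{document}
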